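\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\CP}{\mathbb{C}\mathbb{P}}
\newcommand{\ho}{\mathring{h}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Mean curvature flow in $\CP^m$ by the maximum principle]{Mean Curvature Flow in Complex Projective Spaces by the Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lei and Xu that the mean curvature flow of a pinched submanifold of $\CP^m$, of any codimension, converges to a round point or to a totally geodesic submanifold. The roundness estimate and the gradient estimate are obtained together, by applying the maximum principle to one function. No integral estimate, Stampacchia iteration or classification of blow-up limits is needed.
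\end{abstract}

\maketitle

\section{Introduction}

Let $M^n$ be a closed connected manifold. The mean curvature flow of an immersion $F_0$ of $M$ into a Riemannian manifold is the family of immersions $F_t=F(\cdot,t)$ that solves
\begin{equation}
\partial_tF=H,\qquad F(\cdot,0)=F_0 .
\end{equation}
Here $H$ is the trace of the second fundamental form $h$. We write $[0,T)$ for the maximal interval of existence and $\ho$ for the traceless part of $h$.

The first convergence theorems are Huisken's, for convex hypersurfaces \cite{Hu84,Hu86} and for pinched hypersurfaces of spheres \cite{Hu87}. Andrews and Baker \cite{AB} found a quadratic pinching condition that works in every codimension in Euclidean space. Their result was carried over to spheres by Baker \cite{Ba1}, to hyperbolic spaces by Liu, Xu, Ye and Zhao \cite{LXYZ}, and to general ambient spaces by Liu, Xu and Zhao \cite{LXZ}. For the Fubini--Study metric of holomorphic sectional curvature $4$, Pipoli and Sinestrari \cite{PS} proved the following.

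\begin{thmA}
Let $F_0:M^n\to\CP^{(n+q)/2}$ be an immersion. Assume that $q=1$, $n\ge5$ and $|h|^2<\frac1{n-1}|H|^2+2$, or that $2\le q<\frac{n-3}4$ and $|h|^2<\frac1{n-1}|H|^2+\frac{n-3-4q}n$. Then the flow shrinks to a round point, or exists for all time and has a totally geodesic limit.
\end{thmA}

Lei and Xu \cite{LX} weakened the pinching and allowed large codimension. Their conditions involve the functions
\begin{align*}
\varphi(x)&=2+a+\Big(b+\frac1{n-1}\Big)x-\sqrt{b^2x^2+2abx},\\
\psi(x)&=\frac9{n^2-3n-3}+\frac{n(n-3)x-3\sqrt{x^2+\frac2n(n-1)(n^2-3)x+9(n-1)^2}}{n^3-4n^2+3},
\end{align*}
where $b=\min\big\{\frac{n-3}{4n-4},\frac{2n-5}{n^2+n-2}\big\}$ and $a=2\sqrt{(n-1)(n-3)b}$. The purpose of this paper is to give a simpler proof of their theorem.

\begin{theorem}[Lei--Xu]\label{main}
Let $F_0:M^n\to\CP^{(n+q)/2}$ be an immersion for which one of the following holds:
\begin{enumerate}[\upshape(i)]
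\item $q=1$, $n\ge3$ and $|h|^2<\varphi(|H|^2)$;
\item $2\le q<n-4$ and $|h|^2<\frac1{n-1}|H|^2+2-\frac3n$;
\item $q\ge n-4\ge2$ and $|h|^2<\psi(|H|^2)$.
\end{enumerate}
If $T<\infty$, then $F_t$ converges to a round point. If $T=\infty$, then we are in case \textup{(ii)} and $F_t$ converges smoothly to an embedding onto a totally geodesic $\CP^{n/2}$. Hence $M$ is diffeomorphic to $\mathbb S^n$ or to $\CP^{n/2}$.
\end{theorem}

Convergence to a round point means that $F_t$ tends to a point $o$, and that the maps $(2n(T-t))^{-1/2}\exp_o^{-1}\circ F_t$ converge smoothly to an embedding onto the unit sphere of an $(n+1)$-dimensional subspace of the tangent space at $o$.

The proof in \cite{LX} follows Huisken's scheme. It bounds $|\ho|$ by means of a Poincar\'e-type inequality, $L^p$ estimates, a Sobolev inequality and Stampacchia iteration, and then uses this bound to estimate $\nabla H$. We replace all of these steps by the next theorem, whose proof is a direct application of the maximum principle.

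\begin{theorem}\label{key}
Let $F$ be a mean curvature flow in $\CP^{(n+q)/2}$, where $n\ge6$, or $q=1$ and $n\ge3$. Suppose that for some $\varepsilon,C_0>0$,
\begin{equation}\label{unif}
|h|^2\le\Big(\frac1{n-1}-\varepsilon\Big)|H|^2+C_0\quad\text{on }M\times[0,T).
\end{equation}
Then there are constants $\sigma\in(0,1)$ and $C$ such that, on $M\times[0,T)$,
\[
|\ho|\le C(1+|H|)^{1-\sigma},\qquad|\nabla h|\le C(1+|H|)^{2-\sigma}.
\]
\end{theorem}

The test function is $|\ho|^2+\delta|\nabla h|^2/G$, where $G=\frac1{n-1}|H|^2-|h|^2+\mathrm{const}$. The evolution of each summand contains a negative multiple of the other. For the second summand this comes from the term $-|\nabla^2h|^2$ and the Ricci identity.

Two ingredients of this argument are known. Baker \cite[Proposition 4.35]{Ba1}, \cite[Proposition 8.1]{Ba2} combined $|\ho|^2$ with $|\nabla h|^2$ and used the antisymmetric part of $\nabla^2h$. He did so to prove exponential convergence of the normalized flow of convex hypersurfaces, at a stage where Huisken's estimates are already available. Dividing $|\nabla h|^2$ by a pinching quantity is the device of Huisken and Sinestrari \cite{HS}, used in higher codimension by Nguyen \cite{Ng}. What we add is that the two together yield the roundness estimate itself.

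Stampacchia iteration has been avoided before by other means. Andrews \cite{An} did so for convex hypersurfaces of Euclidean space. Vogiatzi \cite{Vo} uses blow-up analysis in $\CP^m$, in small codimension and under a different pinching condition. Chow \cite{Ch} proves a round point theorem in Euclidean space using blow-up limits, rigidity of ancient solutions and uniqueness of tangent flows.

We also shorten the proof that the pinching is preserved. Convexity disposes of the gradient terms, and a rational parametrization of the graphs of $\varphi$ and $\psi$ reduces each reaction inequality to one identity. This replaces the regularization of $\varphi$ and the appendix of \cite{LX}. The inequalities of Section 2, apart from the constant in \eqref{K3}, and the way the terms are grouped in Section 3.2 come from \cite{LX}. We prove them here, and no result of \cite{LX} is assumed.

\section{Notations and formulas}

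The curvature tensor of $\CP^m$, with complex structure $J$, is
\begin{equation}\label{curv}
\begin{split}
\bar R(X,Y,Z,V)={}&\la X,Z\ra\la Y,V\ra-\la X,V\ra\la Y,Z\ra+\la X,JZ\ra\la Y,JV\ra\\
&-\la X,JV\ra\la Y,JZ\ra+2\la X,JY\ra\la Z,JV\ra .
\end{split}
\end{equation}
We use orthonormal frames $\{e_i\}_{i\le n}$ of the tangent space and $\{e_\alpha\}_{\alpha>n}$ of the normal space, with $H=|H|e_{n+1}$ at the point considered. Let $A^\alpha$ be the matrix $(\ho^\alpha_{ij})$, and put
\begin{gather*}
x=|H|^2,\qquad y=|\ho|^2,\qquad \rho_1=|A^{n+1}|^2,\qquad\rho_2=y-\rho_1,\\
\kappa=\frac1{n(n-1)},\qquad\cL=\partial_t-\Delta .
\end{gather*}
Thus $|h|^2=y+x/n$ and $|\nabla h|^2=|\nabla\ho|^2+|\nabla H|^2/n$.

For $\xi$ normal and $X$ tangent, set $P\xi=(J\xi)^T$ and $QX=(JX)^N$, so that $Q=-P^*$. Write $Q_i=Qe_i$, $\omega_{ij}=\la Je_i,e_j\ra$ and $p=|P|^2$. Then $p\le q$ and $|\omega|^2=n-p$.

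\begin{lemma}\label{kato}
Every submanifold of $\CP^m$ satisfies
\begin{align}
|\nabla h|^2&\ge\tfrac3{n+2}|\nabla H|^2+2(n-1)\quad\text{if }q=1,\label{K1}\\
|\nabla h|^2&\ge\tfrac3{n+8}|\nabla H|^2+2p(n-p),\label{K2}\\
|\nabla h|^2&\ge\tfrac3{n+5}|\nabla H|^2.\label{K3}
\end{align}
\end{lemma}

\begin{proof}
The Codazzi equation reads $\nabla_ih_{jk}-\nabla_jh_{ik}=\omega_{jk}Q_i-\omega_{ik}Q_j-2\omega_{ij}Q_k$. It says that
\[
S_{ijk}=\nabla_ih_{jk}+(\omega_{ij}Q_k+\omega_{ik}Q_j)
\]
is totally symmetric. The tensor in parentheses is orthogonal to all totally symmetric tensors. Its squared norm is $2p(n-p)+2|w|^2$, where $w_i=\sum_j\omega_{ij}Q_j$. The trace of $S$ is $\nabla H+2w$, and a totally symmetric $3$-tensor satisfies $|S|^2\ge\frac3{n+2}|\operatorname{tr}S|^2$ \cite[Lemma 2.2]{Hu84}. Therefore
\[
|\nabla h|^2\ge\tfrac3{n+2}|\nabla H+2w|^2+2|w|^2+2p(n-p).
\]
If $q=1$, then $p=1$ and $w=0$, which gives \eqref{K1}. For $s>0$, the Cauchy--Schwarz inequality gives
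\[
|\nabla H|^2\le\big(\tfrac{n+2}3+\tfrac4s\big)\big(\tfrac3{n+2}|\nabla H+2w|^2+s|w|^2\big).
\]
Taking $s=2$ proves \eqref{K2}. Since $|w|^2\le p(n-p)$, taking $s=4$ proves \eqref{K3}.
\end{proof}

We recall the standard evolution equations in a locally symmetric ambient space \cite{AB,PS}. They are $\partial_tg=-2\la H,h\ra$ and
\begin{align}
\nabla_th&=\Delta h+h*h*h+\bar R*h,\label{evh}\\
\nabla_tH&=\Delta H+\sum\la H,h_{ij}\ra h_{ij}+\sum H^\alpha\bar R_{\alpha k\beta k}e_\beta,\label{evH}\\
\tfrac12\cL|h|^2&=-|\nabla h|^2+R_1+\sum h^\alpha_{ij}h^\beta_{ij}\bar R_{\alpha k\beta k}+4\sum h^\alpha_{ik}h^\beta_{jk}\bar R_{\alpha\beta ij}\label{evh2}\\
&\qquad+2\sum\big(h^\alpha_{ik}h^\alpha_{jl}\bar R_{ijkl}-h^\alpha_{ik}h^\alpha_{jk}\bar R_{iljl}\big),\notag
\end{align}
where $R_1=\sum_{\alpha,\beta}\big(\la h^\alpha,h^\beta\ra^2+|[h^\alpha,h^\beta]|^2\big)$ and $*$ denotes a linear combination of contractions.

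\begin{lemma}\label{evol}
Put $V=x(|h|^2-\rho_2+n)+3|PH|^2$ and
\[
\Theta=\sum_{\alpha,\beta,k}\la A^\alpha e_k\wedge A^\beta e_k,\ Pe_\alpha\wedge Pe_\beta\ra .
\]
Along the flow,
\begin{align}
\tfrac12\partial_tx&=\la H,\Delta H\ra+V,\qquad\tfrac12\cL x=-|\nabla H|^2+V,\label{evx}\\
\tfrac12\cL y&\le-|\nabla\ho|^2+y(|h|^2-n+3)+\rho_2\big(2y-\tfrac xn-\tfrac32\rho_2\big)+4\Theta.\label{evy}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{curv}, $\sum_k\bar R_{\alpha k\beta k}=n\delta_{\alpha\beta}+3\la Pe_\alpha,Pe_\beta\ra$. So \eqref{evH} gives \eqref{evx}.

Now subtract $\frac1{2n}\cL x$ from \eqref{evh2}. By \eqref{curv}, the three curvature sums contribute, in order,
\[
ny+3|P\ho|^2,\qquad4\Theta+4\sum_\alpha\la[\omega,A^\alpha],(J\ho)^\alpha\ra,\qquad-2ny-3\sum_\alpha|[\omega,A^\alpha]|^2 .
\]
To see the last one, diagonalize $h^\alpha$ with eigenvalues $\lambda_i$. Its contribution is then $-\sum_{i,j}(1+3\omega_{ij}^2)(\lambda_i-\lambda_j)^2$. Since $4st-3s^2\le3t^2$ and $|P\ho|^2+|(J\ho)^N|^2=y$, the total is at most $(3-n)y+4\Theta$.

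The quartic terms are $R_1-\frac xn(\rho_1+\frac xn)$, and we bound them as in \cite{AB}. Symmetric matrices satisfy $\la A,B\ra^2+|[A,B]|^2\le2|A|^2|B|^2$, as one sees by diagonalizing $A$. By the inequality of Li and Li \cite{LL}, any family of symmetric matrices satisfies $\sum(\la B^\alpha,B^\beta\ra^2+|[B^\alpha,B^\beta]|^2)\le\frac32(\sum|B^\alpha|^2)^2$. Hence $R_1\le(\rho_1+\frac xn)^2+4\rho_1\rho_2+\frac32\rho_2^2$, and \eqref{evy} follows.
\end{proof}

\begin{lemma}\label{theta}
We have $\Theta\le2\sqrt{p\rho_1\rho_2}+p\rho_2$ and $\Theta\le\frac n2y$.
\end{lemma}

\begin{proof}
The $(\alpha,\beta)$ term of $\Theta$ is at most $|A^\alpha||Pe_\alpha||A^\beta||Pe_\beta|$, and it vanishes if $\alpha=\beta$. Moreover $|Pe_{n+1}|\le1$ and $\sum_{\alpha>n+1}|A^\alpha||Pe_\alpha|\le\sqrt{p\rho_2}$. This gives the first bound.

For the second, let $B_{ijk}=\la P\ho_{ij},e_k\ra$ and $v_k=\sum_iB_{iki}$. Then $|B|^2\le y$ and $\Theta=|v|^2-\sum B_{ikj}B_{jki}$. Write $B=B'+B''$, where
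\[
B''_{ijk}=\delta_{ik}z_j+\delta_{jk}z_i-\tfrac2n\delta_{ij}z_k,\qquad v=(n+1-\tfrac2n)z .
\]
All traces of $B'$ vanish, so there are no cross terms between $B'$ and $B''$. We have $|B''|^2=2\la v,z\ra$ and $\sum B''_{ikj}B''_{jki}=(1-\frac2n)\la v,z\ra$. Thus
\[
\Theta=\tfrac n2|B''|^2-\sum B'_{ikj}B'_{jki}\le\tfrac n2|B''|^2+|B'|^2\le\tfrac n2y.\qedhere
\]
\end{proof}

\section{Preservation of curvature pinching}

\begin{theorem}\label{pres}
Under the hypotheses of Theorem \ref{main}, inequality \eqref{unif} holds for some $\varepsilon,C_0>0$. In cases \textup{(i)} and \textup{(ii)} we also have $y\le Ce^{-2t}(1+x)$ for some constant $C$. In case \textup{(iii)}, $T$ is finite.
\end{theorem}

Write the initial condition as $y<W(x)$, and put $E=W-xW'$. In each case
\[
W(x)=\mathrm{const}+\mu x-N(x),
\]
where $N^2$ is a polynomial of degree at most two with nonnegative coefficients and $N\ge0$. In case (ii), $N=0$. Since $n+q$ is even, in that case we also have $q\le n-6$ and $n\ge8$. In the three cases, $\mu+\frac1n$ equals, respectively,
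\[
b+\tfrac1{n-1}\le\tfrac3{n+2},\qquad\tfrac1{n-1}\le\tfrac3{n+8},\qquad\tfrac{n(n-3)}{(n-1)(n^2-3n-3)}\le\tfrac6{5(n-1)}\le\tfrac3{n+5}.
\]
By Lemma \ref{kato}, $|\nabla\ho|^2-\mu|\nabla H|^2\ge D$, where $D$ is $2(n-1)$, $12p$ and $0$, respectively.

The function $\xi\mapsto N(|\xi|^2)$ is convex on each normal space, because it is the Euclidean norm of a vector whose entries are nonnegative multiples of $|\xi|^2$, $|\xi|$ and $1$. Hence $\Delta N\ge2N'\la H,\Delta H\ra$, and \eqref{evx} gives $\frac12\cL W\ge-\mu|\nabla H|^2+W'V$. Together with \eqref{evy}, this shows that for $0<\theta\le1$,
\begin{equation}\label{basic}
\tfrac12(\cL y-\theta\cL W)\le-D+y(|h|^2-n+3)-\theta W'V+\rho_2\big(2y-\tfrac xn-\tfrac32\rho_2\big)+4\Theta .
\end{equation}

In cases (i) and (ii) we shall check that $0<W\le\kappa x+n$, that $E>1$, and that
\begin{equation}\label{claim}
\tfrac12(\cL y-\theta\cL W)\le-\theta(1-\theta)EW\quad\text{wherever }y=\theta W,\ 0<\theta<1 .
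\end{equation}
These facts prove Theorem \ref{pres} in those cases. Indeed, let $\theta(t)=(1+\eta e^{2t})^{-1}$, with $\eta>0$ so small that $y<\theta W$ at $t=0$. Then $\theta'=-2\theta(1-\theta)$. At a first point where $y=\theta W$ we would have
\[
0\le\cL(y-\theta W)\le2\theta(1-\theta)(1-E)W<0 .
\]
So $y<\theta(t)(\kappa x+n)$ for all $t$, which gives both \eqref{unif} and the decay.

The function $W$ fails to be differentiable only in case (i), at $x=0$. If the first contact occurs there, we replace $W$ by $2+a+\mu x$, which lies above $W$ and agrees with it at $x=0$. The contact argument is unchanged. Inequality \eqref{basic} then holds with $W'V=0$, which matches the limiting value $0$ of $xW'$.

\subsection{The case of $q=1$}

Here $\rho_2=\Theta=0$ and $V=x(|h|^2+n+3)$. Where $y=\theta W$ we have $|h|^2=\varphi-(1-\theta)W$, and the right side of \eqref{basic} is
\[
-2(n-1)+\theta\big[E(\varphi+n+3)-2nW\big]-\theta(1-\theta)EW .
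\]
So it suffices to bound the bracket by $2(n-1)$. If $n=3$, then $W=2+\kappa x$, $E=2$, and the bracket equals $2(n-1)$.

If $n>3$, define $s\in(0,1]$ by $W=2+\kappa x+as$. Squaring the root in $\varphi$ and then differentiating, we find
\[
x=\frac{a(1-s)^2}{2bs},\qquad E=2+\frac{2as}{1+s}.
\]
Since $\varphi=2+as+\frac x{n-1}$ and $a^2=4(n-1)(n-3)b$, substitution gives
\[
E(\varphi+n+3)-2nW-2(n-1)=\frac{2s}{1+s}\,(a-n+3)\big(6+s(a-2)\big).
\]
This is nonpositive, because $b\le\frac{n-3}{4n-4}$ means that $a\le n-3$. Also $E\ge2$ and $2\le W\le\kappa x+n$, as required.

\subsection{The case of $2\le q<n-4$}

Here $W=\kappa x+\ell$ and $E=\ell$, where $\ell=2-\frac3n$. Let $y=\theta W$. Using $n\ell=2n-3$, we get
\[
y(|h|^2-n+3)-\theta\kappa x(|h|^2+n)=-\theta\ell(n-3-\ell)-\theta(1-\theta)EW .
\]
Moreover $\frac xn-\theta\kappa x\ge(n-2)\theta\kappa x=(n-2)(y-\theta\ell)$. By \eqref{basic} and Lemma \ref{theta}, inequality \eqref{claim} therefore follows from
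\begin{multline*}
\theta\big[(n-2)\ell\rho_2-\ell(n-3-\ell)\big]+8\sqrt{p\rho_1\rho_2}+4p\rho_2\\
\le12p+(n-4)\rho_1\rho_2+(n-\tfrac52)\rho_2^2 .
\end{multline*}
This is the sum of the three inequalities
\begin{align*}
\theta\big[(n-2)\ell\rho_2-\ell(n-3-\ell)\big]&\le\tfrac{n+1}2\rho_2^2,\\
8\sqrt{p\rho_1\rho_2}&\le4p+(n-4)\rho_1\rho_2,\\
4p\rho_2&\le8p+\tfrac{n-6}2\rho_2^2 .
\end{align*}
The first holds if $(n-2)^2\ell\le2(n+1)(n-3-\ell)$. This condition simplifies to $3n+\frac{18}n\ge24$, which is true for $n\ge8$. The other two follow from the arithmetic-geometric mean inequality, since $n\ge8$ and $p\le n-6$.

\subsection{The case of $q\ge n-4$}

Put $d=\frac{n^2-3n-3}{6n}>0$. Then
\[
W=\frac\kappa{2d}\Big[3(n-1)+(1+2d)x-\sqrt{\big(x+3(n-1)\big)^2+12(n-1)dx}\,\Big].
\]
For $x>0$ we have $0<W<\kappa x$, so we may write $W=\kappa x(1-u)$ with $0<u<1$. Squaring the root and then differentiating, we find
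\[
xu(1+du)=3(n-1)(1-u),\qquad-E=\frac{u(1+du)}{1+du(2-u)}\,W .
\]
In particular $0\le-E\le\kappa xu\le\frac3n$, and so $0\le xW'\le\kappa x$. Since $\psi=\frac x{n-1}(1-\frac un)$ and $6d=n-3-\frac3n$, substitution gives
\[
\Phi:=-E(\psi+n)-3W=\frac{u^2\big(\frac3n+(n+3)d\big)}{1+du(2-u)}\,W>0 .
\]
At $x=0$ we have $W=E=\Phi=0$.

Let $U=W-y$, so that $|h|^2=\psi-U$. Note that $\frac xn-xW'-2y\ge(n-4)\kappa x+2U\ge2U$. Using $\Theta\le\frac n2y$ in \eqref{basic} with $\theta=1$, we obtain
\begin{equation}\label{evU}
\begin{split}
\tfrac12\cL U&\ge(W-E)(|h|^2+n)-(W-U)(|h|^2+n+3)+2\rho_2U\\
&=(|h|^2+n+3+E+2\rho_2)U+\Phi .
\end{split}
\end{equation}
We have $U\le\kappa x\le|h|^2$. So as long as $U>0$,
\[
\cL U\ge2(|h|^2+n+2)U\ge2U^2 .
\]
By the maximum principle, $U$ stays positive and $T$ is finite. On the other hand, $\cL x\le2(|h|^2+n+3)x$ by \eqref{evx}. Thus the inequality $e^{2t}U\ge\eta x$, which holds at $t=0$ for some $\eta>0$, is preserved. Hence $y\le(\kappa-\eta e^{-2T})x$, and Theorem \ref{pres} is proved.\qed

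\section{An estimate for the traceless second fundamental form and its gradient}

In this section we prove Theorem \ref{key}. From now on $c$ and $C$ denote positive constants that are independent of the point and the time and may change from line to line. Put
\[
G=\kappa x-y+C_0+1 .
\]
By \eqref{unif}, $1+\varepsilon x\le G\le\kappa x+C_0+1$. So $G\ge1$, and $G$ is comparable to both $1+x$ and $1+|h|^2$.

\begin{lemma}\label{three}
There is a constant $C_1$ such that, with $\gamma=2|h|^2-C_1$,
\begin{align}
\cL G&\ge\gamma G+\tfrac13|\nabla h|^2,\label{LG}\\
\cL y&\le\gamma y-c\big(|\nabla h|^2+G\rho_2\big)+CG,\label{Ly}\\
\cL|\nabla h|^2&\le-2|\nabla^2h|^2+CG\big(|\nabla h|^2+1\big).\label{Ldh}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{K1} if $q=1$, and by \eqref{K3} if $n\ge6$,
\begin{equation}\label{K4}
|\nabla\ho|^2-\kappa|\nabla H|^2=|\nabla h|^2-\tfrac1{n-1}|\nabla H|^2\ge\tfrac16|\nabla h|^2 .
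\end{equation}
If $q=1$, then $\rho_2=0$. If $n\ge6$, then $2y-\frac xn\le-3\kappa x+2C_0$. In either case, Lemmas \ref{evol} and \ref{theta} give
\begin{align*}
\tfrac12\cL y&\le-|\nabla\ho|^2+|h|^2y-3\kappa x\rho_2+CG,\\
\tfrac12\cL x&\ge-|\nabla H|^2+|h|^2x-x\rho_2 .
\end{align*}
Together with \eqref{K4}, these imply \eqref{LG} and \eqref{Ly}.

For \eqref{Ldh}, differentiate \eqref{evh} and commute derivatives. Since $\bar\nabla\bar R=0$, the derivatives of the tangential and normal components of $\bar R$ have the form $\bar R*h$. Hence
\[
(\nabla_t-\Delta)\nabla h=h*h*\nabla h+\bar R*\nabla h+\bar R*h*h,
\]
and \eqref{Ldh} follows.
\end{proof}

\begin{lemma}\label{comm}
We have $G^2y\le C\big(|\nabla^2h|^2+G^2\rho_2+G\big)$.
\end{lemma}

\begin{proof}
This is trivial where $x\le2C_0/\varepsilon$. Elsewhere $|h|^2\le(\frac1{n-1}-\frac\varepsilon2)x$. Let $\lambda_1\le\dots\le\lambda_n$ be the eigenvalues of $h^{n+1}$, with eigenvectors $e_1,\dots,e_n$. Their sum is $|H|$, so
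\[
|h|^2\ge\frac{(|H|-\lambda_1)^2}{n-1}\ge\frac{x-2\lambda_1|H|}{n-1}.
\]
Therefore $\lambda_1\ge c|H|$, and $\lambda_1\lambda_n\ge cG$.

The Ricci identity states that
\[
(\nabla_i\nabla_j-\nabla_j\nabla_i)h_{kl}=R^\perp_{ij}h_{kl}-h(R_{ij}e_k,e_l)-h(e_k,R_{ij}e_l),
\]
where $R_{ij}=R(e_i,e_j)$ and $R^\perp_{ij}$ are the curvature operators of the tangent and normal bundles. By the Gauss and Ricci equations, the right side is a cubic polynomial in $h$ plus $O(|h|)$. Replacing $h$ by $h^{n+1}e_{n+1}$ changes the cubic by $O(|h|^2\sqrt{\rho_2})$. After this replacement, its value at $(i,j,k,l)=(1,n,1,n)$ is $\lambda_1\lambda_n(\lambda_n-\lambda_1)e_{n+1}$. Hence
\[
cG(\lambda_n-\lambda_1)\le2|\nabla^2h|+CG\sqrt{\rho_2}+C\sqrt G .
\]
Since $y\le n(\lambda_n-\lambda_1)^2+\rho_2$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
Let $v=|\nabla h|^2/G$ and $Z=\nabla^2h-G^{-1}\nabla G\otimes\nabla h$. The quotient rule, \eqref{LG} and \eqref{Ldh} give
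\begin{align*}
\cL v&=\frac{\cL|\nabla h|^2+2|\nabla^2h|^2}G-\frac{2|Z|^2}G-\frac vG\,\cL G\\
&\le-\frac{2|Z|^2}G-\frac{v^2}3+C\big(|\nabla h|^2+1\big).
\end{align*}
Since $|\nabla G|^2\le CG|\nabla h|^2$, we have $|\nabla^2h|^2/G\le2|Z|^2/G+Cv^2$. So the two negative terms add up to at most $-c|\nabla^2h|^2/G$. By Lemma \ref{comm} and the bound $|\gamma|v\le C|\nabla h|^2$,
\begin{equation}\label{Lv}
\cL v\le\gamma v-cGy+C\big(|\nabla h|^2+G\rho_2+1\big).
\end{equation}

Put $f=y+\delta v$. For small $\delta>0$, the negative term of \eqref{Ly} absorbs $\delta C(|\nabla h|^2+G\rho_2)$ with half of it to spare. As $|\nabla h|^2=Gv$, there are constants $c_2,C_2>0$ such that
\[
\cL f\le\gamma f-2c_2Gf+C_2G .
\]
Choose $\sigma\in(0,1)$ so that $\sigma\gamma\le c_2G$. By \eqref{LG} and concavity, $\cL G^{1-\sigma}\ge(1-\sigma)\gamma G^{1-\sigma}$. Take $K>C_2/c_2$ so large that $f<KG^{1-\sigma}$ at $t=0$. At a first point of equality we would have $f\ge K$, and
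\[
0\le\cL(f-KG^{1-\sigma})\le\sigma\gamma f-2c_2Gf+C_2G\le(C_2-c_2f)G<0 .
\]
Hence $y+\delta|\nabla h|^2/G<KG^{1-\sigma}$ for all time, which gives both estimates.
\end{proof}

\section{Convergence}

We now assume the hypotheses of Theorem \ref{main}, so that Theorems \ref{key} and \ref{pres} apply. We use four standard facts. For the first two see \cite{AB,CY,LXZ}, and for the last see \cite[\S\S14, 17]{Ha}.
\begin{enumerate}[(a)]
\item If $T<\infty$, then $|h|$ is unbounded.
\item If $\Lambda\ge1$ and $|h|\le\Lambda$ on $M\times[t-\Lambda^{-2},t]$, then $|\nabla^jh|\le C_j\Lambda^{j+1}$ at time $t$.
\item Any tensor $S$ on $M$ satisfies $\|\nabla S\|_\infty^2\le C(n)\|S\|_\infty\|\nabla^2S\|_\infty$. This is Taylor's formula along geodesics.
\item If $g(\tau)$ is a family of metrics on $M$, and $\partial_\tau g$ and each of its covariant derivatives decay exponentially as $\tau\to\infty$, then $g(\tau)$ converges smoothly to a metric.
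\end{enumerate}

The next lemma is the usual application of Myers' theorem, as in \cite{Ha,Hu84}.

\begin{lemma}\label{myers}
If $\Lambda=\max_M|H|(\cdot,t)$ is large enough, then at time $t$ we have $\operatorname{diam}M\le C/\Lambda$ and $\min_M|H|\ge\Lambda-C\Lambda^{1-\sigma}$. Moreover, $T<\infty$ if and only if $|H|$ is unbounded, and in that case $\min_M|H|\to\infty$ as $t\to T$.
\end{lemma}

\begin{proof}
Consider the closed intrinsic ball of radius $3\pi n/\Lambda$ about a maximum point of $|H|$. On this ball, Theorem \ref{key} gives $|H|\ge\Lambda-C\Lambda^{1-\sigma}$ and $|\ho|\le C\Lambda^{1-\sigma}$. By the Gauss equation, the sectional curvatures there are at least $\Lambda^2/(4n^2)$ when $\Lambda$ is large. So no geodesic in the ball of length greater than $2\pi n/\Lambda$ is minimizing, and the ball is all of $M$.

If $T<\infty$, then $|H|$ is unbounded by (a) and \eqref{unif}. Conversely, suppose that $|H|$ is unbounded. Then so is $\min_Mx$. By \eqref{evx} and Theorem \ref{key},
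\begin{equation}\label{ode}
\big|\cL x-\tfrac2nx^2\big|\le C(1+x)^{2-\sigma}.
\end{equation}
Thus $\cL x\ge x^2/n$ where $x$ is large. By the maximum principle, $\min_Mx$ increases from some time on, and $T$ is finite.
\end{proof}

\begin{theorem}\label{finite}
If $T<\infty$, then $F_t$ converges to a round point.
\end{theorem}

\begin{proof}
Let $r=\sqrt{2n(T-t)}$, so that $r'=-n/r$. Let $x_-(t)$ and $x_+(t)$ be the minimum and maximum of $x$. Both tend to infinity. By \eqref{ode}, for almost every $t$ near $T$,
\[
(1/x_-)'\le-\tfrac2n+Cx_-^{-\sigma},\qquad(1/x_+)'\ge-\tfrac2n-Cx_+^{-\sigma}.
\]
By Lemma \ref{myers}, $x_-/x_+=1+O(x_+^{-\sigma/2})$. Integrating over $[t,T)$ shows first that $x$ is comparable to $r^{-2}$, and then that
\[
r|H|=n+O(r^\sigma).
\]
Theorem \ref{key}, (b) and (c) now give
\begin{equation}\label{decay}
r|\ho|=O(r^\sigma),\qquad r^{j+1}|\nabla^jh|=O(r^{\sigma_j})\quad(j\ge1),
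\end{equation}
where $\sigma_j=2^{1-j}\sigma$. Since $|\partial_tF|\le C/r$ and $\operatorname{diam}M\le Cr$, the maps $F_t$ converge to a point $o$ and stay within distance $Cr$ of it.

Use normal coordinates at $o$, in which the Christoffel symbols are $O(r)$ along $F_t$. The tangential part of $\bar\nabla_tH$ is $-\sum\la H,\nabla_iH\ra e_i$, and its normal part is given by \eqref{evH}. So in these coordinates $\partial_tH=nr^{-2}H+O(r^{\sigma/2-3})$, that is,
\[
\partial_t(rH)=O(r^{\sigma/2-2}).
\]
Hence $rH=-nX_\infty+O(r^{\sigma/2})$ for a map $X_\infty:M\to\mathbb R^{n+q}$ with $|X_\infty|=1$. Integrating $\partial_tF=H$ over $[t,T)$, we get
\[
X_t:=F_t/r=X_\infty+O(r^{\sigma/2}).
\]

To see that the convergence is smooth, put $\tilde g=r^{-2}g$ and $\tau=-\log r$. Then $\partial_\tau\tilde g=2\tilde g-\frac2n\la H,h\ra$. By the estimates above, this tensor and its covariant derivatives decay exponentially in $\tau$ when measured in $\tilde g$. By (d), $\tilde g$ converges smoothly to a metric. The maps $X_t$ are isometric immersions of $(M,\tilde g)$ for the rescaled ambient metrics, and these converge smoothly on compact sets to the Euclidean metric. By \eqref{decay}, the second fundamental forms of the $X_t$ are bounded together with all their derivatives. So the Gauss formula bounds $X_t$ in every $C^j$, and $X_t\to X_\infty$ smoothly.

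The limit is a totally umbilical immersion with mean curvature vector $-nX_\infty$. It therefore covers the unit sphere of an $(n+1)$-dimensional subspace. As $\mathbb S^n$ is simply connected, it is a diffeomorphism onto that sphere.
\end{proof}

\begin{theorem}\label{infinite}
If $T=\infty$, then we are in case \textup{(ii)}, and $F_t$ converges smoothly to an embedding onto a totally geodesic $\CP^{n/2}$.
\end{theorem}

\begin{proof}
Theorem \ref{pres} excludes case (iii). By Lemma \ref{myers} and \eqref{unif}, $|h|$ is bounded. By (b), so is each $|\nabla^jh|$. Theorem \ref{pres} gives $|\ho|\le Ce^{-t}$. Hence $\nabla\ho$ decays exponentially by (c), and so does $\nabla h$ by \eqref{K4}. This contradicts \eqref{K1} if $q=1$, so we are in case (ii). There $12p\le|\nabla h|^2$ by \eqref{K2}, so $P$ and $Q$ decay exponentially.

Since $\bar\nabla J=0$, we have
\[
(\nabla_XQ)Y=(Jh(X,Y))^N-h\big(X,(JY)^T\big).
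\]
Differentiating once more shows that $\nabla^2Q$ is bounded, so $\nabla Q$ decays exponentially by (c). The trace of this identity is $\sum_i(\nabla_iQ)e_i=(JH)^N$, because $h$ is symmetric and $\omega$ is skew. Therefore
\[
|H|\le|PH|+|(JH)^N|\le C\big(|P|+|\nabla Q|\big)
\]
also decays exponentially. By (c), the same is true of $h$ and all its derivatives.

It follows that $F_t$ converges uniformly. By (d) and the Gauss formula, it converges smoothly to an immersion with $h=0$ and $P=0$. The tangent spaces of the limit are complex, and a closed connected totally geodesic submanifold is determined by one of its tangent spaces. So the limit covers a linear $\CP^{n/2}$. As this space is simply connected, the limit is a diffeomorphism onto it.
\end{proof}

Theorems \ref{finite} and \ref{infinite} together prove Theorem \ref{main}.

\begin{remark}
The weak pinching $|h|^2\le\psi(|H|^2)$ in case (iii), also treated in \cite{LX}, needs no further estimate. Inequality \eqref{evU} holds whatever the sign of $U$, so $U\ge0$ is preserved. By the strong maximum principle, either $U>0$ for $t>0$, or $U\equiv0$ on an initial time interval. In the first case the flow converges to a round point by Theorem \ref{main}. In the second, $\Phi\equiv0$, so $x=y=0$ and $F_0$ is totally geodesic.
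\end{remark}

\begin{thebibliography}{99}

\bibitem{An} B. Andrews, \emph{Contraction of convex hypersurfaces in Euclidean space}, Calc. Var. Partial Differential Equations \textbf{2} (1994), 151--171.

\bibitem{AB} B. Andrews and C. Baker, \emph{Mean curvature flow of pinched submanifolds to spheres}, J. Differential Geom. \textbf{85} (2010), 357--395.

\bibitem{Ba1} C. Baker, \emph{The mean curvature flow of submanifolds of high codimension}, Ph.D. thesis, arXiv:1104.4409.

\bibitem{Ba2} C. Baker, \emph{A partial classification of type I singularities of the mean curvature flow in high codimension}, arXiv:1104.4592.

\bibitem{CY} B.-L. Chen and L. Yin, \emph{Uniqueness and pseudolocality theorems of the mean curvature flow}, Comm. Anal. Geom. \textbf{15} (2007), 435--490.

\bibitem{Ch} T.-K. A. Chow, \emph{Tensorial pinching by deforming curvature cones in higher codimension mean curvature flow}, arXiv:2610.25610.

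\bibitem{Ha} R. S. Hamilton, \emph{Three-manifolds with positive Ricci curvature}, J. Differential Geom. \textbf{17} (1982), 255--306.

\bibitem{Hu84} G. Huisken, \emph{Flow by mean curvature of convex surfaces into spheres}, J. Differential Geom. \textbf{20} (1984), 237--266.

\bibitem{Hu86} G. Huisken, \emph{Contracting convex hypersurfaces in Riemannian manifolds by their mean curvature}, Invent. Math. \textbf{84} (1986), 463--480.

\bibitem{Hu87} G. Huisken, \emph{Deforming hypersurfaces of the sphere by their mean curvature}, Math. Z. \textbf{195} (1987), 205--219.

\bibitem{HS} G. Huisken and C. Sinestrari, \emph{Mean curvature flow with surgeries of two-convex hypersurfaces}, Invent. Math. \textbf{175} (2009), 137--221.

\bibitem{LX} L. Lei and H. W. Xu, \emph{Mean curvature flow of arbitrary codimension in complex projective spaces}, arXiv:1605.07963.

\bibitem{LL} A.-M. Li and J. M. Li, \emph{An intrinsic rigidity theorem for minimal submanifolds in a sphere}, Arch. Math. (Basel) \textbf{58} (1992), 582--594.

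\bibitem{LXYZ} K. F. Liu, H. W. Xu, F. Ye and E. T. Zhao, \emph{Mean curvature flow of higher codimension in hyperbolic spaces}, Comm. Anal. Geom. \textbf{21} (2013), 651--669.

\bibitem{LXZ} K. F. Liu, H. W. Xu and E. T. Zhao, \emph{Mean curvature flow of higher codimension in Riemannian manifolds}, arXiv:1204.0107.

\bibitem{Ng} H. T. Nguyen, \emph{Cylindrical estimates for high codimension mean curvature flow}, arXiv:1805.11808.

\bibitem{PS} G. Pipoli and C. Sinestrari, \emph{Mean curvature flow of pinched submanifolds of $\CP^n$}, Comm. Anal. Geom. \textbf{25} (2017), 799--846.

\bibitem{Vo} A. A. Vogiatzi, \emph{High codimension mean curvature flow in the complex projective space}, arXiv:2311.01407.

\end{thebibliography}

\end{document}
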